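\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}

\title[Neumann problems for censored HJ equations]{On Neumann problems for censored Hamilton--Jacobi equations without dominating gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann problem for Hamilton--Jacobi equations with a censored diffusion of any order $\sigma\in(0,2)$ in a $W^{2,\infty}$ domain. For a class of kernels containing that of the regional fractional Laplacian, we prove that bounded semicontinuous viscosity sub- and supersolutions are ordered, and we deduce existence and uniqueness of a continuous solution. The Hamiltonian need not be coercive, the drift need not be transversal to the boundary, and no boundary regularity is asked of the sub- and supersolutions. We also show that some structure of the kernel is needed: under an upper bound alone, comparison can fail for a linear equation whose drift is tangent to the boundary at a single point.
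\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniqueness and existence for the boundary value problem
\begin{equation}\label{P}
\begin{cases}
u(x)-\I[u](x)+H(x,Du)=0&\text{in }\Omega,\\
\dfrac{\partial u}{\partial n}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth open set with exterior unit normal $n$, and $\I$ is the \emph{censored} operator
\begin{equation}\label{op}
\I[u](x)=\lim_{\eps\to0^+}\int_{|z|>\eps,\ x+z\in\bar\Omega}[u(x+z)-u(x)]\,K(x,z)\,dz .
\end{equation}
The model kernel is
\begin{equation}\label{model}
K(x,z)=\frac{g(x,z)}{|z|^{N+\sigma}},\qquad \sigma\in(0,2),\quad g\ge0\text{ bounded and Lipschitz}.
\end{equation}
For constant $g$ one obtains the regional fractional Laplacian, which is associated with a stable process whose jumps out of $\Omega$ are suppressed \cite{BBC}. The difficulty in proving comparison is that the set of allowed jumps depends on $x$. Two nearby points cannot perform the same jumps, and the mismatch is singular at the boundary.

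The viscosity theory of \eqref{P} was started by Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ}, for linear equations without drift in a half space. For $\sigma<1$ they use a barrier which blows up at the boundary. For $\sigma\ge1$ they prove comparison only among sub- and supersolutions which are H\"older continuous at the boundary, with an exponent larger than $\sigma-1$.

The closest work to ours is that of Ghilli \cite{G}, who treats nonlinear equations in $W^{2,\infty}$ domains when $\sigma<1$ and the gradient term dominates the diffusion. In \cite[Theorem 3.1]{G} the Hamiltonian is either coercive, with growth $|Du|^m$, $m>\sigma$, or of Bellman type. In the second case it must satisfy a transversality condition, called (B) there: on each component of $\partial\Omega$, either all drifts point strictly inwards, or all point strictly outwards, or both strict signs occur at every point. This excludes, for instance, a nonzero constant drift in a ball of $\R^N$, $N\ge2$. Further results on censored equations with coercive Hamiltonians are in \cite{BKLT,BT,QT}. For the linear Neumann problem in variational form, boundary regularity is established in \cite{AFR,F,FR}.

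Our main result, Theorem \ref{main}, removes both the restriction on the order and the domination of the gradient term. For the kernels \eqref{model} it gives comparison
\begin{itemize}
\item for every $\sigma\in(0,2)$, provided $\inf_x g(x,0)>0$ when $\sigma\ge1$;
\item for every Hamiltonian satisfying the continuity condition of the first order theory, and also for the superlinear Hamiltonians of \cite{G};
\item among all bounded semicontinuous sub- and supersolutions.
\end{itemize}
For these kernels the H\"older assumption of \cite{BCGJ} is therefore unnecessary. When $\sigma<1$ we also allow anisotropic kernels, and kernels with no regularity in $z$ whose oscillation is moderate.

The kernels in \cite{G} are required only to be bounded by $C|z|^{-N-\sigma}$ and Lipschitz in $x$. It is natural to ask whether (B) can be dropped in that whole class. Theorem \ref{counter} shows that it cannot, for any $\sigma\in(0,1)$.

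The proof rests on a coupling of the jumps from two points $x$ and $y$. In a half space, we match the jumps along each ray by monotone rearrangement. This contracts the normal component $Y$ of $X=x-y$ and may enlarge the tangential one. If $p<1+\sigma$ and $A$ is large, the first effect prevails for the quantity $|X|^p+A|Y|^p$. The errors due to curvature are then absorbed by taking a concave function of this quantity as penalization.

Several ingredients come from earlier work. A penalization of the difference of the distances to the boundary appears in \cite{G}, where the Hamiltonian forces this difference to vanish. Couplings of L\'evy measures by transport maps were introduced in the doubling of variables by Guillen, Mou and \'Swi\k{e}ch \cite{GMS}. Concave penalizations go back to Ishii and Lions \cite{IL}; see \cite{BCI} for nonlocal equations. The pairing by which we exploit concavity is that of the refined basic coupling of Luo and Wang \cite{LW}. Superlinear Hamiltonians are handled by comparing $\mu u$ with $v$, as in \cite{BKLT,G}.

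\subsection{Organization of the paper}
Section \ref{sec:ass} contains the hypotheses and the notion of solution, and Section \ref{sec:main} the statements. The coupling estimate is proved in Section \ref{sec:key}. It is used in Section \ref{sec:comp} to obtain comparison and existence. The counterexample is built in Section \ref{sec:counter}. Three auxiliary lemmas are proved in the Appendix.

\section{Assumptions and definition of solutions}\label{sec:ass}

We assume that $\Omega$ is uniformly of class $W^{2,\infty}$, in the following sense.
\begin{itemize}
\item[(O)] There are $d\in W^{2,\infty}(\R^N)$ and $d_0\in(0,1]$ such that $\Omega=\{d>0\}$, $|Dd|\le1$ in $\R^N$, and $|Dd|=1$ on $\{|d|\le d_0\}$.
\end{itemize}
Then $\partial\Omega=\{d=0\}$, $n=-Dd$, and $B_{d(x)}(x)\subset\Omega$ for $x\in\Omega$. For a bounded $W^{2,\infty}$ domain or a half space, $d$ is a truncation of the signed distance.

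\subsection{The kernel}
Let $\sigma\in(0,2)$. All kernels are Borel functions.
\begin{itemize}
\item[(K1)] There are $C_K>0$ and a modulus $\omega_K$ such that $0\le K(x,z)\le C_K|z|^{-N-\sigma}$ and
\[
\int_{|z|\ge r}|K(x,z)-K(y,z)|\,dz\le\omega_K(|x-y|)\,r^{-\sigma}\qquad(x,y\in\bar\Omega,\ 0<r\le1).
\]
\item[(K2)] There are $r_0\in(0,d_0]$, $\Lambda\ge1$, $\lambda\in[1,2)$, a kernel $K_0$ and a function $a:\bar\Omega\to[0,\infty)$ such that, for $x,y\in\bar\Omega$ and $0<|z|\le r_0$,
\begin{gather*}
|K(x,z)-K_0(x,z)|\le C_K|z|^{1-N-\sigma},\\
|K_0(x,z)-K_0(y,z)|\le C_K|x-y|\,|z|^{-N-\sigma},\\
a(x)\le|z|^{N+\sigma}K_0(x,z)\le\Lambda a(x),\\
K_0(x,z)\le\lambda s^{N-1}K_0(x,sz)\quad\text{for }0<s\le1.
\end{gather*}
\item[(K3)] If $\sigma\ge1$, then $K_0(x,\cdot)$ is radial and $\inf a>0$.
\end{itemize}
The last line of (K2) says that, in polar coordinates, the density of $K_0$ is nonincreasing along rays up to the factor $\lambda$. The function $a$ is bounded, and it may vanish when $\sigma<1$.

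\begin{rem}\label{rem:ex}
The following kernels satisfy (K1)--(K3).

(a) The kernels \eqref{model}, with $\inf_x g(x,0)>0$ if $\sigma\ge1$. Take $K_0=g(x,0)|z|^{-N-\sigma}$ and $\lambda=1$.

(b) The images of the measures in (a) under a jump function $j(x,z)=M(x)z$, where $M$ is a bounded Lipschitz matrix with bounded inverse, and $M$ is scalar if $\sigma\ge1$. Here
\[
K(x,z)=g(x,M(x)^{-1}z)\,|\det M(x)|^{-1}\,|M(x)^{-1}z|^{-N-\sigma},
\]
and $K_0$ is obtained by setting the second argument of $g$ to $0$. This covers the model example (1.3) of \cite{G}.

(c) For $\sigma<1$, the kernels $g(x,z)|z|^{-N-\sigma}$ with $g\ge0$ bounded and Lipschitz in $x$ uniformly in $z$, if $a(x)\le g(x,z)\le\lambda a(x)$ for $|z|\le r_0$ and some $\lambda<2$. Take $K_0=K$.
\end{rem}

\subsection{The Hamiltonian}
We assume that $H:\bar\Omega\times\R^N\to\R$ is continuous and satisfies the following condition.
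\begin{itemize}
\item[(H)] For every $\eps\in(0,1)$ there are $\mu\in[1-\eps,1]$ and $\eta>0$ such that
\[
H(y,Q)-\mu H(x,P/\mu)\le\eps\quad\text{whenever}\quad|x-y|(1+|P|)+|P-Q|\le\eta .
\]
\end{itemize}
With $\mu=1$, this holds if
\[
|H(x,P)-H(y,Q)|\le\omega\big(|x-y|(1+|P|)+|P-Q|\big)
\]
for some modulus $\omega$. So (H) holds for all Bellman and Isaacs Hamiltonians with bounded, uniformly Lipschitz drifts and equi-uniformly continuous costs, and for the sublinear model examples of \cite{G}.

It also holds under the superlinear conditions (Hb), (Hc) of \cite{G}: for some $m>1$, $c,C>0$, a modulus $\omega$ and all $\mu\in(0,1)$,
\begin{align*}
H(x,P)-\mu H(x,P/\mu)&\le(1-\mu)(C-c|P|^m),\\
H(y,Q)-H(x,P)&\le\omega(|x-y|)\big(1+(|P|\vee|Q|)^m\big)+C|P-Q|(|P|\vee|Q|)^{m-1}.
\end{align*}
Indeed, add the two inequalities, fix $\mu$ close to $1$, and then take $\eta$ small.

\subsection{Notion of viscosity solutions}
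We write $\I=\I_r+\I^r$, where $\I_r$ and $\I^r$ are the parts of \eqref{op} with $|z|<r$ and $|z|\ge r$. We set
\[
\F_r[u,\phi](x)=u(x)-\I_r[\phi](x)-\I^r[u](x)+H(x,D\phi(x)).
\]

\begin{defn}\label{def}
A bounded usc function $u$ on $\bar\Omega$ is a \emph{subsolution} of \eqref{P} if, whenever $\phi\in C^2(\R^N)$, $r\in(0,1]$ and $x$ is a maximum point of $u-\phi$ in $\bar B_r(x)\cap\bar\Omega$,
\[
\begin{array}{ll}
\F_r[u,\phi](x)\le0&\text{if }x\in\Omega,\\[2pt]
\min\{\F_r[u,\phi](x),\partial_n\phi(x)\}\le0&\text{if }x\in\partial\Omega\text{ and }\sigma<1,\\[2pt]
\partial_n\phi(x)\le0&\text{if }x\in\partial\Omega\text{ and }\sigma\ge1.
\end{array}
\]
A bounded lsc function is a \emph{supersolution} if the reversed inequalities, with $\max$ in place of $\min$, hold at minimum points. A \emph{solution} is a function with both properties.
\end{defn}

For $\sigma<1$ this is the definition of \cite{G} (see Lemma \ref{lem:stab} for $C^1$ test functions). For $\sigma\ge1$ it is that of \cite{BCGJ}. Let $\Omega_\sigma=\bar\Omega$ if $\sigma<1$ and $\Omega_\sigma=\Omega$ if $\sigma\ge1$. Put
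\[
\beta(t)=1+\int_{t\wedge1}^1\rho^{-\sigma}\,d\rho .
\]
This function is bounded exactly when $\sigma<1$. The next three lemmas are proved in the Appendix.

\begin{lem}\label{lem:geo}
Assume \textup{(O)} and let $x\in\bar\Omega$.
\begin{itemize}
\item[(i)] If $|e|=1$ and $|Dd(x)-e|\le t$, then the set $\Delta=(\Omega-x)\,\triangle\,\{z\cdot e>-d(x)\}$ does not meet $B_{d(x)}$, and $|\Delta\cap B_\rho|\le C(t+\rho)\rho^N$ for all $\rho>0$.
\item[(ii)] If $y\in\bar\Omega$, $|x-y|\le d_0$ and $0<r\le1$, then the integral of $|z|^{-N-\sigma}$ over $\big((\bar\Omega-x)\triangle(\bar\Omega-y)\big)\setminus B_r$ is at most $C|x-y|\,r^{-N-\sigma}$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:smooth}
Assume \textup{(O)} and \textup{(K1)--(K3)}.
\begin{itemize}
\item[(i)] Let $\sigma\ge1$, $\alpha\in(\sigma-1,1]$ and $r\in(0,1]$. There are $c,C>0$ and a function $\mathfrak b\ge0$ on $\Omega$ with $c\beta(d)-C\le\mathfrak b\le C\beta(d)$ such that
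\[
|\I_r[\phi](x)-\mathfrak b(x)\,Dd(x)\cdot D\phi(x)|\le C\|D\phi\|_{C^{0,\alpha}(B_r(x))}.
\]
\item[(ii)] For every $\sigma$ there are $c_0,C>0$ such that $\I[d]\ge c_0\beta(d)-C$ in $\Omega_\sigma$. If $\chi\in C^2(\R^N)$ is constant outside a ball, then $\I[\chi(\cdot/R)]/\beta(d)\to0$ uniformly in $\Omega_\sigma$ as $R\to\infty$.
\end{itemize}
\end{lem}

Call $\phi$ \emph{admissible} if $\phi\in C^1$ when $\sigma<1$, and if $\phi\in C^{1,\alpha}_{\rm loc}$ for some $\alpha>\sigma-1$ when $\sigma\ge1$.

\begin{lem}\label{lem:stab}
Assume \textup{(O)} and \textup{(K1)--(K3)}. The upper half-relaxed limit of a uniformly bounded sequence of subsolutions satisfies the inequalities of Definition \ref{def} for all admissible $\phi$. In particular, so does every subsolution. The symmetric statement holds for supersolutions.
\end{lem}

Suppose that an admissible $\phi$ touches $u$ from above at $x\in\Omega_\sigma$. Then $\I^r[u-\phi](x)$ is monotone for small $r$ (take $\phi$ bounded), and $\I_r[\phi](x)\to0$ as $r\to0$. Hence $\I[u](x)$ exists in $[-\infty,\infty)$, and $\F_r[u,\phi](x)\le0$ for all small $r$ is equivalent to
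\begin{equation}\label{pointwise}
u(x)-\I[u](x)+H(x,D\phi(x))\le0 .
\end{equation}
In this case $\I[u](x)$ is finite; compare \cite{CS}. In particular, the notion of solution does not depend on whether the jumps are parametrized by a function $j$, as in Remark \ref{rem:ex}(b).

\section{Main results}\label{sec:main}

\begin{thm}[Comparison]\label{main}
Let $\sigma\in(0,2)$ and assume \textup{(O)}, \textup{(K1)--(K3)} and \textup{(H)}. If $u$ is a bounded usc subsolution and $v$ a bounded lsc supersolution of \eqref{P}, then $u\le v$ in $\bar\Omega$.
\end{thm}

\begin{cor}[Existence and uniqueness]\label{exist}
If in addition $H(\cdot,0)$ is bounded, then \eqref{P} has exactly one solution $u\in C_b(\bar\Omega)$.
\end{cor}

\begin{thm}[Failure of comparison]\label{counter}
Let $\sigma\in(0,1)$ and $\Omega=\{x\in\R^2:x_2>0\}$. There are a kernel $0\le K(z)\le C|z|^{-2-\sigma}$, independent of $x$, and bounded Lipschitz functions $b$ and $l$, with $b\cdot n\ne0$ on $\partial\Omega\setminus\{0\}$, such that problem \eqref{P} with $H(x,P)=-b(x)\cdot P-l(x)$ has a bounded subsolution $u$ and a bounded supersolution $v$ with $u(0)>v(0)$.
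\end{thm}

This example satisfies every hypothesis of \cite[Theorem 3.1]{G} except (B). It also satisfies every hypothesis of Theorem \ref{main} except (K2).

\begin{rem}
Theorem \ref{main} does not contain all of \cite[Theorem 3.1]{G}. That theorem allows rougher kernels, and in the sublinear coercive case it allows an arbitrary modulus in $x$ in front of $|P|$. We do not claim that (K2) is optimal. In particular, we leave open whether its last line can be omitted when $\inf a>0$. Anisotropic kernels of order $\sigma\ge1$ are not treated; for them the natural boundary condition is in general oblique.
\end{rem}

\section{A preliminary key estimate}\label{sec:key}

We begin with the matching of jumps along one ray.

\begin{lem}\label{lem:ray}
Let $0\le R_2\le R_1$. Let $k>0$ be a locally bounded Borel function on $(0,R_1]$ such that $\int_0^{R_1}k=\infty$ and $k(\rho)\le\lambda k(\rho')$ for $\rho'\le\rho$. Define $T$ on $(0,R_1]$ by $\int_{T(\rho)}^{R_2}k=\int_\rho^{R_1}k$ if $R_2>0$, and by $T=0$ if $R_2=0$. Then
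\[
0\le\rho-T(\rho)\le\lambda(R_1-R_2),\qquad
\int_0^{R_1}(\rho-T(\rho))\,k(\rho)\,d\rho=\int_{R_2}^{R_1}\rho\,k(\rho)\,d\rho .
\]
If $R_2>0$, then $T$ maps the measure $k\,d\rho$ on $(0,R_1]$ to the measure $k\,d\rho$ on $(0,R_2]$.
\end{lem}

\begin{proof}
The case $R_2=0$ is clear. Let $R_2>0$ and $D=R_1-R_2$. The last assertion follows from the definition of $T$, and so does the identity
\[
\int_{T(\rho)}^\rho k=\int_{R_2}^{R_1}k .
\]
Hence $T(\rho)\le\rho$. If $\rho>\lambda D$, then
\[
\int_{\rho-\lambda D}^\rho k=\lambda\int_0^Dk(\rho-\lambda s)\,ds\ge\int_0^Dk(R_1-s)\,ds=\int_{R_2}^{R_1}k,
\]
so $T(\rho)\ge\rho-\lambda D$. If $\rho\le\lambda D$ this bound is trivial. Finally,
\[
\int_\eps^{R_1}(\rho-T(\rho))k\,d\rho=\int_{R_2}^{R_1}\rho k\,d\rho-\int_{T(\eps)}^\eps\rho k\,d\rho,
\]
and the last integral is at most $\eps\int_{R_2}^{R_1}k$.
\end{proof}

We now define the penalization. Fix $\gamma$ with
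\[
\sigma/2<\gamma<\min\{1,\sigma\}.
\]
Let $\delta\in(0,1)$. If $\sigma\ge1$, put $p=1+\sigma/2$. If $\sigma<1$, choose $p\in(1,1+\sigma/2]$ so close to $1$ that
\begin{equation}\label{pchoice}
2^{-(1-\sigma)/(p-1)}\le\delta .
\end{equation}
In both cases $\max\{1,\sigma\}<p<2$. For $A\ge1$ and $(X,Y)\in\R^N\times\R$, set
\begin{gather*}
\Psi(X,Y)=|X|^p+A|Y|^p,\qquad f(s)=(\delta^p+s)^{\gamma/p},\\
\varphi(x,y)=f\big(\Psi(x-y,d(x)-d(y))\big).
\end{gather*}
The function $\varphi$ is admissible in each variable. We shall use that $X\mapsto|X|^{p-2}X$ is $(p-1)$-H\"older continuous with constant at most $2$. It follows that
\begin{equation}\label{taylor}
|X+z|^p\le|X|^p+p|X|^{p-2}X\cdot z+2|z|^p .
\end{equation}
Given a pair $(x,y)$, we write
\begin{gather*}
X=x-y,\qquad Y=d(x)-d(y),\qquad h=|X|,\qquad\ell=\varphi(x,y)^{1/\gamma},\\
a_*=a(x)\wedge a(y),\qquad\beta_*=\beta(d(x)\wedge d(y)).
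\end{gather*}
Thus $h\vee\delta\le\ell\le\delta+(1+A)h$.

\begin{prop}\label{key}
Assume \textup{(O)} and \textup{(K1)--(K3)}. There are $A,C_1\ge1$ and $c,C,\ell_0>0$, depending only on $\gamma$ and on the data in these assumptions, with the following property. Let $u,v$ be bounded Borel functions on $\bar\Omega$, let $L\ge1$, and let $(x,y)\in\Omega_\sigma\times\Omega_\sigma$ be a maximum point of $u(x)-v(y)-L\varphi(x,y)$ in $\bar\Omega\times\bar\Omega$. If $\ell\le\ell_0$ and $5\ell\le r\le r_0$, then
\begin{equation}\label{keyineq}
\I_r[u](x)-\I_r[v](y)\le CL\ell^\gamma\beta_*+a_*L\big(Cr^{2\gamma-\sigma}-c\,\ell^{\gamma-\sigma}\mathbf 1_{\{h\ge C_1\delta\}}\big)+\mathcal R .
\end{equation}
Here $\mathcal R=C(\|u\|_\infty+\|v\|_\infty)r^{1-\sigma}$ if $\sigma<1$, and $\mathcal R=0$ if $\sigma\ge1$.
\end{prop}

\begin{proof}
Exchanging $(u,x)$ and $(-v,y)$ if necessary, we may assume $Y\ge0$. All constants below are independent of $\delta$ and $p$. The number $A$ is fixed in Step 4, in terms of $N,\sigma,\Lambda,\lambda$ only. When $\sigma\ge1$, integrals are principal values at $z=0$.

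\step{1}{Replacing $u$ and $v$ by Lipschitz functions}
Let $s_0=\Psi(X,Y)$ and $\varkappa=f'(s_0)=\frac\gamma p\ell^{\gamma-p}$. Let $\bar f$ be equal to $f$ on $[s_0/4,\infty)$, and to the tangent line of $f$ at $s_0/4$ on $[0,s_0/4]$. Then $\bar f\ge f$ is concave and $C^1$, with $0\le\bar f'(s)\le C(\ell^p+s)^{\gamma/p-1}$ and $|\bar f''|\le C\ell^{\gamma-2p}$.

The function $G=\bar f\circ\Psi$ on $\R^{N+1}$ therefore satisfies $|DG(Z)|\le C(\ell+|Z|)^{\gamma-1}$. With $w(t)=\min\{\ell^{\gamma-1}t,t^\gamma\}$, we have
\begin{align}
|G(Z)-G(Z')|&\le Cw(|Z-Z'|),\label{G1}\\
|DG(Z)-DG(Z')|&\le C\ell^{\gamma-p}|Z-Z'|^{p-1}\quad\text{if }|Z|,|Z'|\le C\ell,\label{G2}\\
G(Z)-\ell^\gamma&\le\varkappa(\Psi(Z)-s_0).\label{G3}
\end{align}
Put
\begin{gather*}
U(z)=\frac{u(x+z)-u(x)}L,\qquad V(z)=\frac{v(y+z)-v(y)}L,\\
\Gamma(z,z')=G\big(X+z-z',\,d(x+z)-d(y+z')\big)-\ell^\gamma .
\end{gather*}
The maximum property gives $U(z)-V(z')\le\Gamma(z,z')$ for $z\in\bar\Omega-x$ and $z'\in\bar\Omega-y$. As in Kantorovich duality, define on $\R^N$
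\[
\hat U(z)=\inf_{z'\in\bar\Omega-y}\{V(z')+\Gamma(z,z')\},\qquad
\hat V(z')=\sup_{z\in\R^N}\{\hat U(z)-\Gamma(z,z')\}.
\]
Then $U\le\hat U$ on $\bar\Omega-x$, $\hat V\le V$ on $\bar\Omega-y$, and $\hat U(0)=\hat V(0)=0$. By \eqref{G1}, for all $z,z'\in\R^N$,
\begin{equation}\label{env}
\hat U(z)-\hat V(z')\le\Gamma(z,z'),\qquad|\hat U(z)|+|\hat V(z)|\le Cw(|z|).
\end{equation}
Moreover $\hat U(z)\le\Gamma(z,0)$ and $\hat V(z)\ge-\Gamma(0,z)$. By \eqref{G2} there are vectors $q_1,q_2$ of length at most $C\ell^{\gamma-1}$ such that, for $|z|\le\ell$,
\begin{equation}\label{oneside}
\hat U(z)\le q_1\cdot z+C\ell^{\gamma-p}|z|^p,\qquad\hat V(z)\ge q_2\cdot z-C\ell^{\gamma-p}|z|^p .
\end{equation}

\step{2}{Reduction to one kernel and a flat boundary}
Let $K_*=\min\{K_0(x,\cdot),K_0(y,\cdot)\}$. It satisfies the last two lines of (K2) with $a_*$ in place of $a(x)$, and it is radial if $\sigma\ge1$. Let $e=Dd(y)$ and
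\[
D_x=\{z\in B_r:z\cdot e>-d(x)\},\qquad D_y=\{z\in B_r:z\cdot e>-d(y)\}.
\]
Either $|e|=1$, or $d(y)>d_0$ and $D_x=D_y=B_r$. Write
\[
\mathcal E=\ell^\gamma\beta_*+a_*r^{2\gamma-\sigma}.
\]
Note that $r^{\gamma+1-\sigma}\le r^{2\gamma-\sigma}$, and that this is at most $C\mathcal E$ when $\sigma\ge1$, by (K3). We claim that
\begin{equation}\label{red}
\I_r[u](x)-\I_r[v](y)\le L\Big(\int_{D_x}\hat UK_*-\int_{D_y}\hat VK_*+C\mathcal E\Big)+\mathcal R .
\end{equation}
We treat the term at $x$; the term at $y$ is symmetric.

First we pass from $(U,K)$ to $(\hat U,K_0)$. If $\sigma<1$, we replace $K$ by $K_0$, at a cost $C\|u\|_\infty r^{1-\sigma}$, and then use $U\le\hat U$. If $\sigma\ge1$, we use $U\le\hat U$ first. Replacing $K$ by $K_0$ then costs at most $CL\int_0^rw(\rho)\rho^{-\sigma}d\rho\le CLr^{\gamma+1-\sigma}\le CL\mathcal E$.

Next, $0\le K_0(x,\cdot)-K_*\le Ch|z|^{-N-\sigma}$. If $\sigma<1$, the integral of $\hat U$ against this kernel is at most $Ch\ell^{\gamma-\sigma}\le C\ell^\gamma$, by \eqref{env} and $\gamma<\sigma$. If $\sigma\ge1$, this kernel is even and $B_{d(x)}\subset\Omega-x$. Using \eqref{oneside} for $|z|\le\ell$ and \eqref{env} for $|z|>\ell$, we bound the integral by $Ch(\ell^{\gamma-\sigma}+\ell^{\gamma-1}\beta_*)\le C\mathcal E$.

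Finally we replace $B_r\cap(\bar\Omega-x)$ by $D_x$. The two sets coincide if $d(y)>d_0$. Otherwise we apply Lemma \ref{lem:geo}(i) with $t=Ch$ and sum over the dyadic radii $\rho=2^{-i}r\ge d(y)$, $i\ge0$. The error is at most
\[
Ca_*\sum_\rho(h+\rho)\,w(\rho)\,\rho^{-\sigma}\le Ca_*\big(\ell^\gamma\beta_*+r^{\gamma+1-\sigma}\big)\le C\mathcal E .
\]
This proves \eqref{red}. If $a_*=0$, then $K_*=0$ and we are done. From now on $a_*>0$.

\step{3}{Linearizing the distance}
Let $\Gamma_0(z)=G(X+z,Y+e\cdot z)-\ell^\gamma$. For $\rho=|z|\vee|z'|\le r$ we have
\[
d(x+z)-d(y+z')=Y+e\cdot(z-z')+\epsilon,\qquad\epsilon=(Dd(x)-e)\cdot z+O(\rho^2).
\]
Put $\zeta=\partial_YG(X,Y)\,(Dd(x)-e)$, so that $|\zeta|\le C\ell^\gamma$.

If $\rho\le\ell$, then $|\epsilon|\le C\ell\rho$, and \eqref{G2} gives
\[
\Gamma(z,z')-\Gamma_0(z-z')=\zeta\cdot z+O\big(\ell^{\gamma-1}\rho^2+\ell^{\gamma+1-p}\rho^p\big).
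\]
If $\rho>\ell$, then $|\epsilon|\le C\rho^2$. By \eqref{G1}, both the left-hand side and $\zeta\cdot z$ are then $O(\rho^{2\gamma})$. In either case
\begin{equation}\label{lin}
\Gamma(z,z')\le\Gamma_0(z-z')+\zeta\cdot z+E(\rho),\qquad
E(\rho)=\begin{cases}C\ell^{2\gamma-p}\rho^p,&\rho\le\ell,\\ C\rho^{2\gamma},&\rho>\ell.\end{cases}
\end{equation}
Set $\tilde U(z)=\hat U(z)-\zeta\cdot z-E(|z|)$. By \eqref{env} and \eqref{lin},
\begin{equation}\label{flat}
\tilde U(z)-\hat V(z')\le\Gamma_0(z-z')\qquad\text{for }|z'|\le|z|\le r .
\end{equation}
In particular $W:=\hat V-\tilde U\ge0$ in $B_r$.

Since $p>\sigma$ and $2\gamma>\sigma$, we have $\int_{B_r}E(|z|)K_*\le Ca_*r^{2\gamma-\sigma}$. Also $|\int_{D_x}\zeta\cdot z\,K_*|\le C\ell^\gamma\beta_*$, where we use that $K_*$ is even if $\sigma\ge1$. Hence
\begin{equation}\label{tilde}
\int_{D_x}\hat UK_*\le\int_{D_x}\tilde UK_*+C\mathcal E .
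\end{equation}

\step{4}{Coupling along rays}
Let $q=D\Gamma_0(0)$. By \eqref{G3}, \eqref{taylor}, \eqref{env} and \eqref{lin}, the positive part of $\tilde U-q\cdot z$ and the negative part of $\hat V-q\cdot z$ are $O(|z|^p)$. They are thus integrable against $K_*$, and we may integrate $\tilde U-q\cdot z$ and $\hat V-q\cdot z$ in polar coordinates.

Fix a unit vector $\theta$. Let $R_1\ge R_2$ be the lengths of the ray in the direction $\theta$ inside $D_x$ and $D_y$. Let $k(\rho)=\rho^{N-1}K_*(\rho\theta)$, and put
\[
N(\theta)=\int_0^{R_1}\big(\tilde U(\rho\theta)-\rho\,q\cdot\theta\big)k\,d\rho-\int_0^{R_2}\big(\hat V(\rho\theta)-\rho\,q\cdot\theta\big)k\,d\rho .
\]
If $R_1=R_2$, then $N(\theta)=-\int_0^{R_1}W(\rho\theta)k\,d\rho\le0$.

Suppose $R_1>R_2$. Then $|e|=1$ and $Y>0$. Discarding a null set of directions, we have $t:=-\theta\cdot e>0$ and $R_1-R_2\le Y/t$. Let $T$ be the map of Lemma \ref{lem:ray} and $\tau=\rho-T(\rho)$. Then $0\le\tau t\le\lambda Y$. By the convexity of $s\mapsto|Y-s|^p$ on $[0,\lambda Y]$,
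\[
|Y-\tau t|^p-Y^p\le\frac{(\lambda-1)^p-1}{\lambda}\,Y^{p-1}\tau t\le-c_\lambda Y^{p-1}\tau t,\qquad c_\lambda=\frac{2-\lambda}2>0 .
\]
Also $2\tau^p\le4Y^{p-1}t^{1-p}\tau$. Therefore \eqref{flat}, \eqref{G3} and \eqref{taylor} give
\[
\tilde U(\rho\theta)-\hat V(T(\rho)\theta)\le\Gamma_0(\tau\theta)\le\varkappa\,\tau\,\Xi(\theta),
\]
where
\[
\Xi(\theta)=p|X|^{p-2}X\cdot\theta+Y^{p-1}\big(4t^{1-p}-c_\lambda At\big).
\]
We subtract $\tau\,q\cdot\theta$ and integrate against $k\,d\rho$. Lemma \ref{lem:ray} yields
\[
N(\theta)\le\big(\varkappa\,\Xi(\theta)-q\cdot\theta\big)\int_{R_2}^{R_1}\rho k\,d\rho .
\]

Let $S=D_x\setminus D_y$. Let $e'=e$ if $|e|=1$, and let $e'$ be any unit vector otherwise. Then $R_1=R_2=r$ when $\theta\cdot e'>0$. We integrate in $\theta$ and add $\int_Sq\cdot z\,K_*$, which restores the linear terms:
\begin{equation}\label{coupled}
\int_{D_x}\tilde UK_*-\int_{D_y}\hat VK_*\le\varkappa\int_S|z|\,\Xi\Big(\frac z{|z|}\Big)K_*-\int_{B_r\cap\{z\cdot e'>0\}}WK_* .
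\end{equation}

We claim that the first term on the right is at most $C\ell^\gamma\beta_*$. We may assume that $S$ is not empty. Let $J=\int_S|z\cdot e|K_*$. Slicing by the hyperplanes $\{z\cdot e=-s\}$ gives $J\le C\int_{d(y)}^{d(x)\wedge r}s^{-\sigma}ds$. Hence
\begin{equation}\label{J}
J\le C\beta_*,\qquad\text{and}\qquad J\le CY^{1-\sigma}\quad\text{if }\sigma<1 .
\end{equation}
Each slice is a disc $\{s(\xi-e):\xi\perp e,\ |\xi|<\varrho\}$. Since $N+\sigma-p\ge N-1+\sigma/2$, the quotient
\[
\int_{|\xi|<\varrho}(1+|\xi|^2)^{(p-N-\sigma)/2}d\xi\ \Big/\int_{|\xi|<\varrho}(1+|\xi|^2)^{-(N+\sigma)/2}d\xi
\]
is bounded independently of $\varrho$ and $p$ (it equals $1$ if $N=1$). So there is $C_2=C_2(N,\sigma,\Lambda)\ge1$ such that
\[
\int_S|z|K_*\le\int_S|z|^p|z\cdot e|^{1-p}K_*\le C_2J .
\]
We now fix $A=8C_2/c_\lambda$. Then
\begin{equation}\label{slab}
\int_S|z|\,\Xi\Big(\frac z{|z|}\Big)K_*\le p|X|^{p-2}X\cdot\int_SzK_*-4C_2Y^{p-1}J .
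\end{equation}

If $\sigma\ge1$, radial symmetry gives $\int_SzK_*=-Je$. Moreover $X\cdot e\ge Y-Ch^2\ge-Ch^2$. So \eqref{slab} is at most $Ch^pJ$, and $\varkappa h^pJ\le C\ell^\gamma\beta_*$.

If $\sigma<1$, then \eqref{slab} is at most $2C_2J(h^{p-1}-2Y^{p-1})$. This is positive only if $Y<2^{-1/(p-1)}h$. In that case \eqref{J} and \eqref{pchoice} give $J\le C\delta\le C\ell$, and $\varkappa h^{p-1}J\le C\ell^\gamma$. The claim is proved.

\step{5}{The gain from concavity}
Assume $h\ge C_1\delta$, so that $h\ge\ell/(2+A)$. For $z\in B_h(3he')$, put $z^\dagger=z+X/2$. Both points lie in $B_{5h}\cap\{z\cdot e'>0\}$, and $5h\le r$. Apply \eqref{env} and \eqref{lin} to the pairs $(z^\dagger,z)$ and $(z,z^\dagger)$, and add the results:
\[
-W(z)-W(z^\dagger)\le\Gamma_0(X/2)+\Gamma_0(-X/2)+C\ell^{2\gamma}.
\]
We have $e\cdot X=Y+O(h^2)$. For $s\ge1/2$ we also have $G(sX,sY)=f(s^ps_0)\le\delta^\gamma+s^\gamma s_0^{\gamma/p}$. Using \eqref{G1} and $\ell^\gamma\ge s_0^{\gamma/p}\ge h^\gamma$, we obtain
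\[
W(z)+W(z^\dagger)\ge\big(2-(\tfrac32)^\gamma-(\tfrac12)^\gamma\big)h^\gamma-2\delta^\gamma-C\ell^{2\gamma}.
\]
The bracket is positive because $0<\gamma<1$. So the right-hand side is at least $c\ell^\gamma$ if $C_1$ is large and $\ell_0$ is small. Since $W\ge0$ and $K_*\ge a_*(5h)^{-N-\sigma}$ in $B_{5h}$, integration over $z\in B_h(3he')$ gives
\[
\int_{B_r\cap\{z\cdot e'>0\}}WK_*\ge c\,a_*\ell^{\gamma-\sigma}.
\]
When $h<C_1\delta$ we only use $W\ge0$. Together with \eqref{red}, \eqref{tilde}, \eqref{coupled} and the claim of Step 4, this proves \eqref{keyineq}.
\end{proof}

\section{Proof of the comparison principle}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M=\sup(u-v)>0$. Choose $\eps\in(0,1)$ with $\eps(1+\|u\|_\infty)\le M/8$, and let $\mu,\eta$ be given by (H). Then $\sup(\mu u-v)\ge7M/8$.

\step{1}{Doubling the variables}
Let $\chi\ge0$ be smooth, equal to $0$ in $B_1$ and to $\|u\|_\infty+\|v\|_\infty+1$ outside $B_2$. Put $\chi_R=\chi(\cdot/R)$ and
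\[
\bar u=\mu u+\nu d-\chi_R,\qquad\bar v=v-\nu d .
\]
With $c_0$ and $C$ from Lemma \ref{lem:smooth}(ii), we fix $\nu>0$ so small that
\[
3\nu<\eta,\qquad2\nu(\|d\|_\infty+C)\le\min\{1,M/8\}.
\]
Then we fix $R$ so large that
\[
M_1:=\sup_{\bar\Omega}(\bar u-\bar v)\ge\frac{3M}4,\qquad\|D\chi_R\|_\infty\le\frac\nu2,\qquad|\I[\chi_R]|\le\frac{c_0\nu}2\beta(d).
\]
The only remaining parameter is $L\to\infty$, and $o(1)$ refers to this limit.

Choose $\delta\in(0,e^{-L}]$ with $\omega_K(C_1\delta)\le e^{-L}$, and let $\varphi$ be the corresponding function of Section \ref{sec:key}. The supremum of $\bar u(x)-\bar v(y)-L\varphi(x,y)$ is at least $M_1-L\delta^\gamma$, which is positive for large $L$. It is therefore attained at some $(x,y)$ with $|x|\le2R$, and
\[
L\ell^\gamma\le\bar u(x)-\bar v(y)-M_1+L\delta^\gamma .
\]
In particular $h\to0$. By compactness and semicontinuity, $\limsup(\bar u(x)-\bar v(y))\le M_1$. Hence
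\begin{equation}\label{small}
L\ell^\gamma\to0,\qquad\bar u(x)-\bar v(y)\to M_1 .
\end{equation}

\step{2}{The viscosity inequalities}
Let
\[
\psi_1=L\varphi(\cdot,y)-\nu d+\chi_R,\qquad\psi_2=-L\varphi(x,\cdot)+\nu d .
\]
Then $u-\psi_1/\mu$ has a maximum at $x$, and $v-\psi_2$ has a minimum at $y$. The gradients $P=D\psi_1(x)$ and $Q=D\psi_2(y)$ are
\begin{align*}
P&=\gamma L\ell^{\gamma-p}\big(|X|^{p-2}X+A|Y|^{p-2}Y\,Dd(x)\big)-\nu Dd(x)+D\chi_R(x),\\
Q&=\gamma L\ell^{\gamma-p}\big(|X|^{p-2}X+A|Y|^{p-2}Y\,Dd(y)\big)+\nu Dd(y).
\end{align*}
By \eqref{small}, $h(1+|P|)+|P-Q|\le5\nu/2+o(1)$, which is less than $\eta$ for large $L$.

If $x\in\partial\Omega$, then $Y\le0$ and $X\cdot Dd(x)\le Y+Ch^2\le Ch^2$. So $P\cdot n(x)\ge\nu/2-CL\ell^\gamma>0$ for large $L$. In the same way, $Q\cdot n(y)\le-\nu+CL\ell^\gamma<0$ if $y\in\partial\Omega$.

By Lemma \ref{lem:stab}, it follows that $x,y\in\Omega_\sigma$ and that the equation can be used at both points. In the form \eqref{pointwise}, this gives
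\[
\mu u(x)-\mu\I[u](x)+\mu H(x,P/\mu)\le0\le v(y)-\I[v](y)+H(y,Q).
\]
By (H),
\[
\mu u(x)-v(y)-\eps\le\I[\bar u](x)-\I[\bar v](y)-\nu\big(\I[d](x)+\I[d](y)\big)+\I[\chi_R](x).
\]
Using Lemma \ref{lem:smooth}(ii), \eqref{small} and the choice of $\eps,\nu,R$, we obtain for large $L$
\begin{equation}\label{lower}
\frac M4+\frac{c_0\nu}2\beta_*\le\I[\bar u](x)-\I[\bar v](y).
\end{equation}

\step{3}{The large jumps}
Let $\eps_L=L\ell^\gamma+\omega_K(h)$ and $r=\eps_L^{1/(N+2)}$. Then $r\to0$, and $r\ge\ell^{1/3}\ge5\ell$ for large $L$. If $x+z$ and $y+z$ both lie in $\bar\Omega$, the maximum property gives
\[
\bar u(x+z)-\bar u(x)-\big(\bar v(y+z)-\bar v(y)\big)\le L\varphi(x+z,y+z)\le CL\ell^\gamma .
\]
For the other $z$ we use Lemma \ref{lem:geo}(ii), and for the difference of the kernels we use (K1). Since $h\le\eps_L$, we get
\begin{align*}
\I^r[\bar u](x)-\I^r[\bar v](y)&\le C\big(L\ell^\gamma+\omega_K(h)\big)r^{-\sigma}+Chr^{-N-\sigma}\\
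&\le C\eps_Lr^{-N-\sigma}=Cr^{2-\sigma}=o(1).
\end{align*}

\step{4}{The small jumps}
Apply Proposition \ref{key} to $\bar u$ and $\bar v$. In \eqref{keyineq}, the first term is $o(1)\beta_*$, and $\mathcal R=o(1)$. For the middle term there are two cases.

If $h\ge C_1\delta$, it is nonpositive for large $L$, because $r^{2\gamma-\sigma}\to0$ and $\ell^{\gamma-\sigma}\to\infty$.

If $h<C_1\delta$, then $\eps_L\le CLe^{-\gamma L}$, so $Lr^{2\gamma-\sigma}\to0$.

In both cases $\I[\bar u](x)-\I[\bar v](y)\le o(1)\beta_*+o(1)$. This contradicts \eqref{lower} for large $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Uniqueness follows from Theorem \ref{main}. For existence we use Perron's method \cite{I}. Let $C_H=\sup|H(\cdot,0)|$. The constants $-C_H$ and $C_H$ are a subsolution and a supersolution. Let $u$ be the supremum of all subsolutions bounded below by $-C_H$. By Theorem \ref{main}, $u\le C_H$. By Lemma \ref{lem:stab}, $u^*$ is a subsolution, so $u=u^*$.

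Suppose that the supersolution condition fails for $u_*$ at $x_0$, for some $\phi\in C^2$ and some $r$. We may assume that the minimum of $u_*-\phi$ is strict and equal to $0$. If $x_0\in\partial\Omega$, then $\partial_n\phi<0$ on $\partial\Omega$ near $x_0$. Moreover there is $\eps_0>0$ such that, for $x\in\Omega$ near $x_0$,
\begin{multline*}
\phi(x)-\I_{r/2}[\phi](x)+H(x,D\phi(x))\\
-\int_{|z|\ge r/2,\ x+z\in\bar\Omega}[u_*(x+z)-\phi(x)]K(x,z)\,dz\le-\eps_0 .
\end{multline*}
If $x_0\in\Omega_\sigma$, this follows from (K1), the continuity of $\I_{r/2}[\phi]$ in $\Omega_\sigma$ (see the proof of Lemma \ref{lem:stab}) and Fatou's lemma. If $\sigma\ge1$ and $x_0\in\partial\Omega$, it follows from Lemma \ref{lem:smooth}(i), which gives $\I_{r/2}[\phi](x)\to+\infty$ as $x\to x_0$.

Let $\tilde u=\max\{u,\phi+\eps\}$ in $B_r(x_0)\cap\bar\Omega$, and $\tilde u=u$ elsewhere. For small $\eps$, the set $\{\tilde u>u\}$ is nonempty and lies in a small neighbourhood of $x_0$. At points of this set, $\tilde u$ satisfies the subsolution condition by the two strict inequalities above. At the other points it inherits the condition from $u$. This contradicts the definition of $u$.

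Hence $u_*$ is a supersolution. Theorem \ref{main} gives $u\le u_*$, so $u$ is a continuous solution.
\end{proof}

\section{A counterexample}\label{sec:counter}

In the example below all jumps go to the right and slightly downwards, so they are all censored on the boundary. For $x_1>0$ the drift lifts the process off the boundary. This allows jumps, which increase $x_1$ and hence the drift. The feedback is strong enough to produce a Peano phenomenon at the origin.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $k=1+\sigma/2$ and $\alpha=\sigma/(4+2\sigma)$. Then $1/k=1-2\alpha$ and $(1+\sigma)/k=1+2\alpha$. Define
\begin{gather*}
K(z)=z_1^{-2-\sigma}\,\mathbf 1_{\{0<z_1<1,\ -z_1^k<z_2<0\}},\\
b(x)=\big(0,\max\{-1,\min\{x_1,1\}\}\big),\qquad l(x)=C_0\min\{x_2/t_0,1\},
\end{gather*}
where $t_0\in(0,1)$ is chosen below and $C_0=3+t_0^{-\alpha}$. On the support of $K$ we have $|z|\le\sqrt2z_1$, so $K(z)\le C|z|^{-2-\sigma}$. We check the inequalities of Definition \ref{def} for all $C^1$ test functions.

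\step{1}{The supersolution}
Let $v(0)=0$, and $v=C_0$ elsewhere. At the origin every jump is censored and $b=0$, $l=0$, so $\F_r[v,\phi](0)=0$. At any other point, a test function $\phi$ has a local maximum relative to $\bar\Omega$. On the boundary this gives $\partial_n\phi\ge0$. In $\Omega$ it gives $D\phi=0$ and $\F_r[v,\phi]\ge C_0-l\ge0$. Thus $v$ is a supersolution.

\step{2}{The subsolution}
Let $\psi(t)=\min\{t,1\}^\alpha$ and
\[
u(x)=\begin{cases}1+\psi(x_1)+\psi(x_2),&x_1\ge0,\\0,&x_1<0.\end{cases}
\]
This function is usc, with $0\le u\le3$ and $u(0)=1>v(0)$. Let $\phi$ touch $u$ from above at $x$.

If $x_1<0$, then $\phi$ has a local minimum relative to $\bar\Omega$. So $\partial_n\phi\le0$ if $x\in\partial\Omega$, and $\F_r[u,\phi]\le-l\le0$ if $x\in\Omega$. The case $x_1\ge0$, $x_1x_2=0$ cannot occur, because $\psi'(0^+)=\infty$.

It remains to consider $x=(s,t)$ with $s,t>0$. Here $\partial_2\phi(x)\ge0$, and $\partial_2\phi(x)=\alpha t^{\alpha-1}$ if $t<1$. Moreover
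\[
\F_r[u,\phi](x)\le3-I_1-I_2-b\cdot D\phi-l,
\]
where $I_i$ is the value at $x$ of $\I$ applied to $\psi(x_i)$. Clearly $I_1\ge0$. By concavity, $\psi(t)-\psi(t-\tau)\le t^{\alpha-1}\tau$ for $0\le\tau\le t$. Since $2k=2+\sigma$,
\begin{align*}
-I_2&\le\frac{t^{\alpha-1}}2\int_0^\infty\min\{t,z_1^k\}^2z_1^{-2-\sigma}dz_1\\
&=\frac{t^{\alpha-1}}2\Big(1+\frac1{1+\sigma}\Big)t^{1/k}\le t^{-\alpha}.
\end{align*}
For $t\ge t_0$ this already gives $\F_r[u,\phi](x)\le3+t_0^{-\alpha}-C_0=0$.

Let now $t<t_0$ and $s_t=(2/\alpha)t^{1/k}$. We take $t_0$ so small that $3s_{t_0}\le1$ and $t_0^{-\alpha}\ge3$.

If $s\ge s_t$, then $b\cdot D\phi\ge\alpha s_tt^{\alpha-1}=2t^{-\alpha}$.

If $s<s_t$, consider the jumps with $s_t<z_1<2s_t$ and $-t<z_2<0$. They are not censored, and they lie in the support of $K$ because $s_t^k>t$. Their total mass is at least $ts_t(2s_t)^{-2-\sigma}=ct^{-2\alpha}$. By concavity, each of them increases $\psi(x_1)$ by at least $(2^\alpha-1)s_t^\alpha$. Hence $I_1\ge ct^{-2\alpha+\alpha/k}$, with $c>0$ depending only on $\sigma$. Since $k>1$, this is at least $2t^{-\alpha}$ if $t_0$ is small enough.

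In both cases $\F_r[u,\phi](x)\le3-t^{-\alpha}\le0$. Thus $u$ is a subsolution.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
(i) Both sets contain $B_{d(x)}$. We have
\[
|d(x+z)-d(x)-z\cdot e|\le C(t+|z|)|z|.
\]
So $\Delta\cap B_\rho$ lies in the slab $\{|d(x)+z\cdot e|\le C(t+\rho)\rho\}$.

(ii) Let $h=|x-y|$. The symmetric difference is contained in $\{z:|d(x+z)|\le h\}$. By (O), on every ball of a fixed small radius which meets $\{|d|\le d_0\}$, some fixed directional derivative of $d$ is at least $1/2$. Hence $\{|d|\le h\}$ meets each unit cube in a set of measure at most $Ch$. It remains to sum over a grid of unit cubes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
(i) We may assume $r\le r_0$, since the jumps with $r_0\le|z|<r$ contribute at most $C\|D\phi\|_\infty$. Up to an error $C\|D\phi\|_{C^{0,\alpha}}$, we may replace $\phi(x+z)-\phi(x)$ by $D\phi(x)\cdot z$, and then $K$ by $K_0$.

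If $d(x)>d_0$, the remaining integral vanishes by symmetry, and we set $\mathfrak b(x)=0$. Otherwise let $e=Dd(x)$. By Lemma \ref{lem:geo}(i) with $t=0$, replacing $\Omega-x$ by $\{z\cdot e>-d(x)\}$ costs at most $C|D\phi(x)|$. By radial symmetry, what is left equals $\mathfrak b(x)\,e\cdot D\phi(x)$, where
\[
\mathfrak b(x)=\int_{|z|<r,\ z\cdot e\ge d(x)}(z\cdot e)\,K_0(x,z)\,dz .
\]
The bounds on $\mathfrak b$ follow from (K2) and (K3).

(ii) For $\sigma\ge1$, use (i) with $r=\alpha=1$ for the small jumps. For $\sigma<1$, use $|\I_1[\phi]|\le C\|D\phi\|_\infty$ and the boundedness of $\beta$. For the large jumps, $\I^1[d]$ is bounded, and
\[
|\I^1[\chi(\cdot/R)]|\le C\int_{|z|\ge1}\min\{1,|z|/R\}\,|z|^{-N-\sigma}dz\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $u$ be the upper half-relaxed limit of the subsolutions $u_k$. Let $\phi$ be admissible, and let $x$ be a maximum point of $u-\phi$ in $\bar B_r(x)\cap\bar\Omega$. We may assume that the maximum is strict, by adding $\eps|\cdot-x|^2$ to $\phi$ and letting $\eps\to0$ at the end.

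Let $\phi_k$ be mollifications of $\phi$. They converge to $\phi$ locally in $C^1$, and they are locally bounded in $C^{1,\alpha}$ when $\sigma\ge1$. Along a subsequence, $u_k-\phi_k$ has maximum points $x_k\to x$ with $u_k(x_k)\to u(x)$.

There is nothing to prove if $x\in\partial\Omega$ and $\partial_n\phi(x)\le0$. In every other case the Neumann inequality is not available at $x_k$ for large $k$. So, for fixed $r'<r$, we have $x_k\in\Omega_\sigma$ and $\F_{r'}[u_k,\phi_k](x_k)\le0$.

Suppose $x\in\Omega_\sigma$. The jumps with $|z|<\rho$ contribute to $\I_{r'}[\phi_k](x_k)$ an amount which tends to $0$ with $\rho$, uniformly in large $k$. For $\sigma\ge1$ this uses (K2), (K3) and $d(x)>0$. For the other jumps we use (K1), the fact that $\partial\Omega$ has measure zero, dominated convergence and Fatou's lemma. We obtain
\[
\I_{r'}[\phi_k](x_k)\to\I_{r'}[\phi](x),\qquad\limsup_k\I^{r'}[u_k](x_k)\le\I^{r'}[u](x).
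\]
Hence $\F_{r'}[u,\phi](x)\le0$, and we let $r'\to r$.

Suppose finally that $\sigma\ge1$, $x\in\partial\Omega$ and $\partial_n\phi(x)>0$. Lemma \ref{lem:smooth}(i) gives $\I_{r'}[\phi_k](x_k)\to-\infty$, while the other terms stay bounded. This contradicts $\F_{r'}[u_k,\phi_k](x_k)\le0$, so this case does not occur.
\end{proof}

\end{document}
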